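\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.3in,right=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of stratified IPM flows by a time-weighted energy]
{Sharp asymptotic stability of the IPM equation in $\R^2$\\ via a time-weighted energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bianchini, Crin-Barat, Shou and Wang recently proved that the linear stable stratification of the incompressible porous media (IPM) equation is stable in $H^s(\R^2)$ for every $s>2$, with optimal decay rates for data in $W^{4,1}$. We give a short, self-contained proof of this theorem, rates included. Stability follows from a single quadratic energy, obtained by inserting the factor $1+t^2\xi_1^4/|\xi|^4$ in the Sobolev norm. Its nonlinear variation is a cubic form, which we bound by comparing the directions of the three sides of a triangle. The argument uses no anisotropic spaces, paraproducts or fractional Leibniz rules, and it also gives stability at critical Besov regularity. The decay rates then follow from one application of Duhamel's formula.
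\end{abstract}

\maketitle

\section{Introduction}

In an active scalar equation, the transported quantity generates its own velocity. A basic example describes a fluid of density $\rho$ driven by gravity through a porous medium. With the physical constants set to one, it reads
\begin{equation}\label{IPM}\tag{IPM}
\partial_t\rho+u\cdot\nabla\rho=0,\qquad u=-\nabla P-\rho e_2,\qquad \operatorname{div}u=0\qquad\text{in }\R^2 .
\end{equation}
The profile $\bar\rho(x_2)=1-x_2$ is an equilibrium. As usual, we understand \eqref{IPM} for $\rho=\bar\rho+b$ as the equation
\begin{equation}\label{eq:b}
\partial_tb+u\cdot\nabla b=\cR_1^2b,\qquad u=\cR^\perp\cR_1b,
\end{equation}
where $\cR_j=(-\Delta)^{-1/2}\partial_j$ and $\cR^\perp=(-\cR_2,\cR_1)$. In terms of
\[
\theta(\xi):=\frac{|\xi_1|}{|\xi|},
\]
we have $|\wh u|=\theta|\wh b|$ and $\wh u_2=-\theta^2\wh b$, and the linear flow damps the frequency $\xi$ at the rate $\theta^2$.

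\smallbreak
\textbf{The goal of this work.}
Bianchini, Crin-Barat, Shou and Wang \cite{BCSW} proved that $\bar\rho$ is asymptotically stable in $H^s$ for all $s>2$. The range cannot be enlarged, because \eqref{eq:b} is ill-posed in $H^2$ \cite{BCM}. Our purpose is to prove their theorem by elementary means.

\smallbreak
\textbf{Difficulties.}
The $H^s$ energy estimate closes only if $\nabla u_2$ is integrable in time with values in $L^\infty$, while the dissipation provides only square integrability. Estimating $\nabla u_2$ from the linear flow, with $u\cdot\nabla b$ as a source, costs one derivative and leads to the condition $s>3$.

\smallbreak
\textbf{New ideas and strategy.}
We include the decay of $u_2$ in the energy itself, at top order, and estimate
\begin{equation}\label{eq:idea}
\|b(t)\|_{H^s}^2+t^2\|u_2(t)\|_{H^s}^2 .
\end{equation}
No derivative is lost, since this is an energy estimate. The associated dissipation controls $\nabla u_2$ in $L^1_tL^\infty_x$ by the Cauchy--Schwarz inequality. For the decay rates, we observe that in isopycnal coordinates the whole nonlinearity is $\cR_1$ applied to a term whose decay is already known from \eqref{eq:idea}.

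\smallbreak
\textbf{Main result in Sobolev spaces.}
The following is \cite[Theorem 1.1]{BCSW}, with an explicit constant in \eqref{eq:main1}.

\begin{theorem}\label{thm:main}
For each $s>2$ there is $\delta_s>0$ with the following property. Whenever $\|b_0\|_{H^s(\R^2)}\le\delta_s$, equation \eqref{IPM} with datum $\bar\rho+b_0$ has a unique global solution $\bar\rho+b$ with $b\in C(\R_+;H^s)$, and
\begin{equation}\label{eq:main1}
\sup_{t\ge0}\|b(t)\|_{H^s}^2+\int_0^\infty\|\cR_1b(t)\|_{H^s}^2\,dt\le 6\|b_0\|_{H^s}^2 .
\end{equation}
If $b_0$ also belongs to $W^{4,1}(\R^2)$, then for all $t\geq 0$
\begin{equation}\label{eq:main2}
(1+t)^{\frac14}\|b(t)\|_{H^2}+(1+t)^{\frac34}\|u_1(t)\|_{H^2}+(1+t)^{\frac54}\|u_2(t)\|_{H^2}\le C,
\end{equation}
where $C$ depends only on $s$ and on $\|b_0\|_{W^{4,1}}$, which need not be small.
\end{theorem}

\section{Previous results and comparison}

\subsection{Stability near a stratified density}
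The local theory of \eqref{IPM} is due to C\'ordoba, Gancedo and Orive \cite{CGO}. Elgindi \cite{E} proved the stability of $\bar\rho$, with the rates \eqref{eq:main2}, for small data in $H^{20}\cap W^{4,1}$. Bianchini, Crin-Barat and Paicu \cite{BCP} and Jo and Kim \cite{JK} obtained stability for $s>3$. In horizontally periodic domains, where regularity can be traded for decay, Park \cite{P} reached $H^3$, and Bianchini, Jo, Park and Wang \cite{BJPW} reached every $s>2$.

\subsection{The sharp range in the plane}
We know of two proofs of stability on $\R^2$ for all $s>2$. The one in \cite{BCSW} passes to isopycnal coordinates, develops product and commutator laws in anisotropic Besov spaces, and returns through composition estimates at critical regularity. For the rates, it propagates two further anisotropic norms.

Independently, S.~Li and Y.~Li \cite{LL} found a simpler proof of the uniform bound, and showed that $\|b(t)\|_{H^s}\to0$. They cancel the worst term by placing the weight $(1-\partial_2b)^{-2s}$ in the energy. This weight depends on the solution and does not commute with $\cR_1$. Their energy identity has six error terms, whose treatment involves a power series expansion of the weight and multilinear Fourier integrals of every order. Their theorem includes neither the rates \eqref{eq:main2} nor the critical case.

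The energy \eqref{eq:idea} is given by a Fourier multiplier. It therefore commutes with the damping and with frequency truncation, and its only error is one cubic form. The nonlinear analysis needed for stability thus reduces to Lemma~\ref{lem:tri}. The same estimate supplies the decay of the velocity, so that \eqref{eq:main2} requires no further energy estimate or bootstrap.

\subsection{Origin of the tools}
Time weights and the symmetrization of Fourier symbols are classical. Successive energy estimates for $b$, $u$ and $u_2$ are used in \cite{P,BJPW} to obtain time-averaged decay below the top order. The rates in \eqref{eq:free} below were found for $s>3$ in \cite{JK}, after global existence had been established. That paper also measures $\nabla u_2$ in the Wiener algebra. The gain in Lemma~\ref{lem:ang} plays the role of the anisotropic Bernstein inequalities in \cite{BCP,BCSW}. Inequality \eqref{eq:tri0} is a variant of \cite[Lemma 4.1]{BJPW}, and moving horizontal derivatives by the triangle inequality is also a basic step in \cite{LL}.

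The weights used for the critical case are frequency envelopes \cite{T}, an idea already present in Beurling's convolution algebras \cite{B}. Isopycnal coordinates enter only in Section~\ref{sec:decay}. We take them from \cite{BCSW}, which follows \cite{BD}; they are also used in \cite{LL} to prove convergence. Our contributions are the use of \eqref{eq:idea} to close the estimates, the inequality \eqref{eq:tri4} that permits it, and the factorized equation \eqref{eq:h}.

\subsection{Plan of the paper and notation}
Section~\ref{sec:results} states the general stability estimate and Section~\ref{sec:strategy} outlines its proof, which occupies Sections~\ref{sec:tri}--\ref{sec:wp}. Section~\ref{sec:decay} proves \eqref{eq:main2}.

Functions of $x$ are real-valued, the Fourier transform is unitary, and $\langle r\rangle=(1+r^2)^{1/2}$. We write $J_n$ for the sharp cutoff to $\{|\xi|\le n\}$, and
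\[
\|f\|_A:=\|\wh f\|_{L^1}\ge\|f\|_{L^\infty},\qquad
\|f\|_{\dot B^\sigma_{2,1}}:=\sum_{j\in\Z}2^{j\sigma}\|\wh f\|_{L^2(2^j\le|\xi|<2^{j+1})} .
\]
The Banach space $\cY$ with norm $\|f\|_A+\|\nabla f\|_{L^2}$ contains $H^{3/2}$ and $\dot B^1_{2,1}$. If $b\in C([0,T];\cY)$, then $u\cdot\nabla b\in C([0,T];L^2)$, and \eqref{eq:b} means that
\begin{equation}\label{eq:duh}
b(t)-e^{t\cR_1^2}b_0=-\int_0^te^{(t-\tau)\cR_1^2}(u\cdot\nabla b)(\tau)\,d\tau\quad\text{in }L^2 .
\end{equation}
Section~\ref{sec:decay} uses the Sobolev embeddings $W^{1,1}(\R^2)\subset L^2$ and $H^1(\R^2)\subset L^3\cap L^4$, and Moser's inequality (see \cite[Chapter 2]{BCD})
\begin{equation}\label{eq:moser}
\|fg\|_{H^2}\lesssim\|f\|_{L^\infty}\|g\|_{H^2}+\|f\|_{H^2}\|g\|_{L^\infty}.
\end{equation}

\section{Main results}\label{sec:results}

The proof uses only that the Sobolev weight is radial, nondecreasing and of moderate growth. A \emph{weight of order $S$} is a positive function $\omega\in C^1(0,\infty)$ with
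\[
0\le r\omega'(r)\le S\omega(r).
\]
We write $\omega(\xi)$ for $\omega(|\xi|)$ and set
\[
\|f\|_\omega:=\|\omega\wh f\|_{L^2},\qquad K_\omega:=\big\||\xi|/\omega\big\|_{L^2(\R^2)} .
\]
For Theorem~\ref{thm:main} one may keep in mind $\omega=\langle r\rangle^s$. Then $\|\cdot\|_\omega$ is the $H^s$ norm, and $K_\omega$ is finite exactly when $s>2$. The energy and the dissipation are
\begin{align*}
\cE_\omega&:=\|b\|_\omega^2+t^2\|\cR_1^2b\|_\omega^2=\int(1+t^2\theta^4)\,\omega^2|\wh b|^2\,d\xi,\\
\cD_\omega&:=\|\cR_1b\|_\omega^2+t^2\|\cR_1^3b\|_\omega^2=\int\theta^2(1+t^2\theta^4)\,\omega^2|\wh b|^2\,d\xi .
\end{align*}

\begin{theorem}[Global stability]\label{thm:w}
For each $S>2$ there is $\varepsilon_S>0$ with the following property. Let $b_0\in\cY$, and suppose that
\begin{equation}\label{eq:small}
K_{\omega_*}\|b_0\|_{\omega_*}\le\varepsilon_S
\end{equation}
for some weight $\omega_*$ of order $S$ with $K_{\omega_*}<\infty$. Then \eqref{eq:b} has a unique solution $b\in C(\R_+;\cY)$ with datum $b_0$. It satisfies $\|\nabla b(t)\|_{L^\infty}\le\frac12$ and
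\begin{equation}\label{eq:est}
\cE_\omega(t)+\frac12\int_0^t\cD_\omega\,d\tau\le2\|b_0\|_\omega^2,\qquad t\ge0,
\end{equation}
for every weight $\omega$ of order $S$ with $\|b_0\|_\omega<\infty$. If such a weight has order $S-1$, then $b$ is continuous in time for $\|\cdot\|_\omega$.
\end{theorem}

A choice of weights adapted to the datum recovers \cite[Theorems 3.2 and 3.3]{BCSW}. This is not needed for Theorem~\ref{thm:main}.

\begin{corollary}[Critical regularity]\label{cor:besov}
There is $\delta_0>0$ such that every $b_0\in\dot B^1_{2,1}\cap\dot B^2_{2,1}$ with $\|b_0\|_{\dot B^2_{2,1}}\le\delta_0$ generates a unique solution $b\in C(\R_+;\dot B^1_{2,1}\cap\dot B^2_{2,1})$ of \eqref{eq:b}. For $\sigma=1,2$,
\[
\|b\|_{L^\infty(\R_+;\dot B^\sigma_{2,1})}+\|\cR_1b\|_{L^2(\R_+;\dot B^\sigma_{2,1})}+\|\nabla^{\sigma-1}u_2\|_{L^1(\R_+;L^\infty)}\lesssim\|b_0\|_{\dot B^\sigma_{2,1}} .
\]
If $b_0\in H^s$ with $s>2$, and $\|b_0\|_{\dot B^2_{2,1}}$ is small in terms of $s$, then $b\in C(\R_+;H^s)$ and \eqref{eq:main1} holds.
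\end{corollary}

\begin{remark}
The paper \cite{BCSW} also treats local existence for large critical data, decay (including gradient bounds) under an angular hypothesis weaker than $W^{4,1}$, and lower bounds for the linear flow. We do not reprove these complements.
\end{remark}

\section{Proof strategy}\label{sec:strategy}

\begin{itemize}
\item The factor $1+t^2\theta^4$ grows slowly enough for the damping to absorb its time derivative, since $2t\theta^4\le\theta^2(1+t^2\theta^4)$.
\item A bound on $\cE_\omega$ essentially confines $\wh b$ to the sector $\theta\lesssim t^{-1/2}$. The thinness of this sector gains a factor $t^{-1/4}$ in $L^\infty$. As a result $\|\nabla u_2\|_{L^\infty}\lesssim t^{-3/4}\cD_\omega^{1/2}$, which is integrable because $\frac34>\frac12$.
\item To pay for $t^2$ in the cubic term, we need six powers of $\theta$, with no more than three on any one factor. Lemma~\ref{lem:tri} shows that they can always be distributed as $3+3+0$.
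\item The energy alone makes the source in \eqref{eq:h} decay like $t^{-3/4}$. The factor $\cR_1$ in front of it contributes $(t-\tau)^{-1/2}$ in Duhamel's formula, and the convolution of the two is of size $t^{-1/4}$. Restarting \eqref{eq:est} at time $t/2$ gives the other two rates.
\end{itemize}

\section{Angular and trilinear estimates}\label{sec:tri}

In this section and the next, $\omega$ is a weight of order $S$, and constants depend only on $S$.

\subsection{Consequences of the energy bound}
The definition of $\cE_\omega$ gives
\begin{equation}\label{eq:L2}
\|\cR_1^kb\|_\omega\lesssim(1+t)^{-\frac k2}\cE_\omega^{1/2},\qquad k=0,1,2.
\end{equation}
We also have
\begin{equation}\label{eq:K}
\|\nabla f\|_A\le K_\omega\|f\|_\omega,\qquad\|f\|_{\dot H^2}\le K_\omega\|f\|_\omega .
\end{equation}
The first bound is the Cauchy--Schwarz inequality. The second holds because, by monotonicity, $K_\omega^2\ge\omega(r)^{-2}\int_{|\xi|\le r}|\xi|^2\,d\xi\ge r^4\omega(r)^{-2}$ for every $r>0$.

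\begin{lemma}[Angular gain]\label{lem:ang}
For every radial function $\varphi\ge0$,
\begin{align}
\int\varphi\,\theta^k|\wh b|\,d\xi&\lesssim(1+t)^{-\frac14-\frac k2}\|\varphi/\omega\|_{L^2}\,\cE_\omega^{1/2},\qquad k=0,1,\label{eq:angE}\\
\int\varphi\,|\wh u_2|\,d\xi&\lesssim(1+t)^{-\frac34}\|\varphi/\omega\|_{L^2}\,\cD_\omega^{1/2}.\label{eq:angD}
\end{align}
\end{lemma}

\begin{proof}
In polar coordinates,
\[
\int\frac{\varphi^2}{\omega^2}\,\frac{\theta^{2k}}{1+t^2\theta^4}\,d\xi
\lesssim\|\varphi/\omega\|_{L^2}^2\int_0^1\frac{z^{2k}\,dz}{1+t^2z^4}
\lesssim\|\varphi/\omega\|_{L^2}^2(1+t)^{-k-\frac12},\qquad k=0,1.
\]
Thus \eqref{eq:angE} follows from the Cauchy--Schwarz inequality. Applying it to $\cR_1b$ with $k=1$ gives \eqref{eq:angD}.
\end{proof}

\subsection{The cubic form}
For an even symbol $a\ge0$ and $u=\cR^\perp\cR_1b$, set
\[
I(a):=\int_{\R^2}(u\cdot\nabla b)\,a(D)b\,dx .
\]

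\begin{lemma}[Trilinear estimates]\label{lem:tri}
Suppose that $b\in\cY$, that $\wh b$ has compact support, and that $\|b\|_\omega<\infty$. Then
\begin{align}
|I(\omega^2)|&\lesssim\|\nabla u_2\|_A\|b\|_\omega^2+\|\nabla b\|_A\|\cR_1b\|_\omega^2,\label{eq:tri0}\\
|I(\theta^4\omega^2)|&\lesssim\|\nabla\cR_1^3b\|_A\|\cR_1^3b\|_\omega\|b\|_\omega+\big(\|\nabla b\|_A+\|b\|_{\dot H^2}\big)\|\cR_1^3b\|_\omega^2 .\label{eq:tri4}
\end{align}
\end{lemma}

\begin{proof}
Let $a$ be $\omega^2$ or $\theta^4\omega^2$. Integrals in $(\xi,\eta,\zeta)$ are taken over $\xi+\eta+\zeta=0$. We shall use Young's inequality in the form
\begin{equation}\label{eq:young}
\iint|F(\zeta)G(\xi)H(\eta)|\le\|F\|_{L^1}\|G\|_{L^2}\|H\|_{L^2}.
\end{equation}

\smallskip\noindent\emph{Step 1. Symmetrization.}
Put $p(\zeta)=\zeta_1/|\zeta|^2$ and $\zeta\wedge\eta=\zeta_1\eta_2-\zeta_2\eta_1$. Since $\wh u(\zeta)\cdot\eta=-(\zeta\wedge\eta)p(\zeta)\wh b(\zeta)$,
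\[
I(a)=\frac1{2\pi i}\iint(\zeta\wedge\eta)\,p(\zeta)\,a(\xi)\,\wh b(\xi)\wh b(\eta)\wh b(\zeta).
\]
The integral converges absolutely by \eqref{eq:young}. The factor $\zeta\wedge\eta$ changes sign when any two of the three frequencies are exchanged. Averaging over the six permutations therefore replaces the symbol by $m/6$, where
\[
m=(\zeta\wedge\eta)\Big[p(\zeta)\big(a(\xi)-a(\eta)\big)+p(\xi)\big(a(\eta)-a(\zeta)\big)+p(\eta)\big(a(\zeta)-a(\xi)\big)\Big].
\]
As $m$ is symmetric, it suffices to integrate $|m\,\wh b(\xi)\wh b(\eta)\wh b(\zeta)|$ over the region
\[
|\zeta|\le\min(|\xi|,|\eta|),\qquad\theta(\eta)\le\theta(\xi).
\]
There $\frac12|\xi|\le|\eta|\le2|\xi|$. The definition of a weight and the mean value theorem give
\begin{equation}\label{eq:om}
\omega(\zeta)\le\omega(\xi)\simeq\omega(\eta),\qquad|\omega(\xi)^2-\omega(\eta)^2|\lesssim\frac{|\zeta|}{|\xi|}\,\omega(\xi)^2 .
\end{equation}

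\smallskip\noindent\emph{Step 2. The three directions.}
Write
\[
\alpha=\theta(\zeta),\qquad\beta=\theta(\xi),\qquad\gamma=\theta(\eta),\qquad\lambda=\alpha+\gamma .
\]
The triangle inequality yields $\beta|\xi|\le\alpha|\zeta|+\gamma|\eta|\le\lambda|\zeta|+\gamma|\xi|$ and $|\zeta_1|\le\beta(|\xi|+|\eta|)$. Hence
\begin{equation}\label{eq:geo}
0\le\beta-\gamma\le\frac{|\zeta|}{|\xi|}\,\lambda,\qquad\beta\le2\lambda,\qquad|\zeta_1|\le3|\xi_1| .
\end{equation}
Moreover $|\zeta\wedge\eta|\le\lambda|\zeta||\eta|$, $|p(\zeta)|\le\lambda/|\zeta|$, $|p(\xi)|+|p(\eta)|\le3\beta/|\xi|$ and $a(\eta)\lesssim a(\xi)$. It follows that
\begin{equation}\label{eq:m}
|m|\lesssim\lambda^2|\xi|\,|a(\xi)-a(\eta)|+\lambda\beta|\zeta|\big(a(\xi)+a(\zeta)\big).
\end{equation}

\smallskip\noindent\emph{Step 3. The symbol $a=\omega^2$.}
By \eqref{eq:om}--\eqref{eq:m} and $\gamma\le\beta$,
\[
|m|\lesssim|\zeta|\,\omega(\xi)^2\lambda^2\lesssim|\zeta|\,\omega(\xi)\omega(\eta)\,(\alpha^2+\beta\gamma).
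\]
Together with \eqref{eq:young}, this proves \eqref{eq:tri0}.

\smallskip\noindent\emph{Step 4. The symbol $a=\theta^4\omega^2$.}
By \eqref{eq:om} and \eqref{eq:geo},
\[
|a(\xi)-a(\eta)|\le\beta^4|\omega(\xi)^2-\omega(\eta)^2|+4\beta^3(\beta-\gamma)\,\omega(\eta)^2\lesssim\frac{|\zeta|}{|\xi|}\,\omega(\xi)^2\beta^3\lambda .
\]
Thus \eqref{eq:m} gives $|m|\lesssim|\zeta|\,\omega(\xi)^2\beta^3\lambda^3+|\zeta|\,\omega(\zeta)^2\alpha^4\lambda\beta$. Since $\alpha^4\lambda\le2(\alpha^5+\gamma^5)$ and $\gamma^5\beta\le\beta^3\gamma^3$, we obtain
\begin{equation}\label{eq:m4}
|m|\lesssim|\zeta|\,\omega(\xi)\omega(\eta)\,(\alpha^3\beta^3+\beta^3\gamma^3)+|\zeta|\,\omega(\zeta)\omega(\xi)\,\alpha^5\beta .
\end{equation}
By \eqref{eq:young}, the first term produces the two terms of \eqref{eq:tri4} that involve $\|\cdot\|_A$. For the second, \eqref{eq:geo} and $|\xi|\le2|\eta|$ give
\[
|\zeta|\,\alpha^5\beta\le4\,\alpha^3\beta^3|\eta|^2\,\kappa(\xi,\zeta),\qquad
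\kappa(\xi,\zeta):=\frac{\zeta_1^2}{\xi_1^2\,|\zeta|}\mathbf 1_{\{|\zeta_1|\le3|\xi_1|\}} .
\]
Integrating first in $\zeta_2$, we find
\[
\int\kappa(\xi,\zeta)^2\,d\zeta=\frac{\pi}{\xi_1^4}\int_{|\zeta_1|\le3|\xi_1|}|\zeta_1|^3\,d\zeta_1=\frac{81\pi}2 .
\]
Set $G=\theta^3\omega|\wh b|$ and $H=|\cdot|^2|\wh b|$. By the Cauchy--Schwarz inequality in $(\xi,\zeta)$, the second term of \eqref{eq:m4} contributes at most a constant times
\[
\iint\big[\kappa(\xi,\zeta)G(\xi)\big]\big[G(\zeta)H(-\xi-\zeta)\big]\,d\xi\,d\zeta
\lesssim\|G\|_{L^2}^2\|H\|_{L^2}=\|\cR_1^3b\|_\omega^2\|b\|_{\dot H^2}.
\]
This proves \eqref{eq:tri4}.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

We work directly with the Friedrichs approximation
\begin{equation}\label{eq:n}
\partial_tb+J_n(u\cdot\nabla b)=\cR_1^2b,\qquad u=\cR^\perp\cR_1b,\qquad b(0)=J_nb_0 .
\end{equation}
Since $J_n$ maps $L^2$ boundedly into $\cY$, this is an ordinary differential equation in $J_n\cY$ with a continuous quadratic nonlinearity. The difference $b-e^{t\cR_1^2}J_nb_0$ is $C^1$ with values in $J_nL^2$. Hence $b$ is $C^1$ in time for each norm $\|\cdot\|_\omega$ that is finite on $b_0$, which justifies the computation below.

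\begin{proposition}\label{prop:ap}
If $\varepsilon_S$ is small enough and \eqref{eq:small} holds, then the solution of \eqref{eq:n} satisfies, as long as it exists,
\begin{equation}\label{eq:lip}
\|\nabla b\|_A+\|b\|_{\dot H^2}\le4\varepsilon_S\le\tfrac12,
\end{equation}
as well as \eqref{eq:est} for every weight of order $S$ with $\|b_0\|_\omega<\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1. The energy inequality.}
The cutoff is self-adjoint and $J_nb=b$, so
\[
\frac d{dt}\cE_\omega+2\cD_\omega=\int2t\theta^4\omega^2|\wh b|^2\,d\xi-2I(\omega^2)-2t^2I(\theta^4\omega^2).
\]
The integral is at most $\cD_\omega$, because $2t\theta^2\le1+t^2\theta^4$. By Lemma~\ref{lem:tri},
\begin{equation}\label{eq:en}
\frac d{dt}\cE_\omega+\cD_\omega\lesssim\big(\|\nabla b\|_A+\|b\|_{\dot H^2}\big)\cD_\omega+\|\nabla u_2\|_A\,\cE_\omega+t\|\nabla\cR_1^3b\|_A\,(\cE_\omega\cD_\omega)^{1/2}.
\end{equation}

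\smallskip\noindent\emph{Step 2. Closure.}
Write $\varepsilon=\varepsilon_S\le\frac18$. Multiplying $\omega_*$ by a constant, we may assume that $K_{\omega_*}=1$ and $\|b_0\|_{\omega_*}\le\varepsilon$. Consider an interval $[0,T]$ on which
\begin{equation}\label{eq:boot}
\cE_{\omega_*}(t)+\frac12\int_0^t\cD_{\omega_*}\,d\tau\le4\varepsilon^2 .
\end{equation}
On this interval \eqref{eq:lip} follows from \eqref{eq:K}. For small $\varepsilon$, we then deduce from \eqref{eq:en} that
\[
\frac d{dt}\cE_\omega+\frac12\cD_\omega\le Cg\,\cE_\omega,\qquad g:=\|\nabla u_2\|_A+t^2\|\nabla\cR_1^3b\|_A^2 .
\]
By \eqref{eq:angD} with $\varphi=|\xi|$, \eqref{eq:K} and \eqref{eq:boot},
\[
\int_0^Tg\,dt\lesssim\int_0^T\Big((1+t)^{-\frac34}\cD_{\omega_*}^{1/2}+\cD_{\omega_*}\Big)dt\lesssim\varepsilon .
\]
Gronwall's lemma now gives \eqref{eq:est} on $[0,T]$ if $\varepsilon$ is small in terms of $S$. With $\omega=\omega_*$, this improves \eqref{eq:boot} by a factor of two. By continuity, \eqref{eq:boot} holds as long as the solution exists.
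\end{proof}

\section{Well-posedness}\label{sec:wp}

\subsection{Proof of Theorem~\ref{thm:w}}
\emph{Existence.}
Let $b^n$ solve \eqref{eq:n}. Estimate \eqref{eq:est} with $\omega=r$ bounds $\|\nabla b^n\|_{L^2}$. By \eqref{eq:lip}, $\|u^n\cdot\nabla b^n\|_A\le\|b^n\|_A$, and so $\|b^n(t)\|_A\le e^t\|b_0\|_A$. Hence $b^n$ is global. It solves \eqref{eq:b} up to the source $F^n=(1-J_n)(u^n\cdot\nabla b^n)$, and on $[0,T]$
\[
\|F^n\|_{L^2}\lesssim\frac1n\Big(\|\nabla u^n\|_{L^2}\|\nabla b^n\|_{L^\infty}+\|u^n\|_{L^\infty}\|b^n\|_{\dot H^2}\Big)\le\frac{C(T,b_0)}n .
\]
The difference $f=b^n-b^\ell$ belongs to $H^1$ and satisfies
\[
\partial_tf+u^\ell\cdot\nabla f-\cR_1^2f=-(\cR^\perp\cR_1f)\cdot\nabla b^n+F^n-F^\ell .
\]
Since $u^\ell$ is bounded and divergence-free,
\begin{equation}\label{eq:diff}
\frac d{dt}\|f\|_{L^2}\le\|\nabla b^n\|_{L^\infty}\|f\|_{L^2}+\|F^n-F^\ell\|_{L^2}.
\end{equation}
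As $n,\ell\to\infty$, we have $f(0)\to0$ in $L^2$, and therefore $f\to0$ in $C([0,T];L^2)$. Interpolation with \eqref{eq:lip} gives convergence in $C([0,T];H^{3/2})$. Thus $b^n$ converges in $C([0,T];\cY)$ to a solution $b$. The bounds \eqref{eq:est} and \eqref{eq:lip} pass to the limit by Fatou's lemma.

\smallskip\noindent\emph{Uniqueness.}
If $\tilde b\in C([0,T];\cY)$ is a solution with the same datum, then $b-\tilde b\in C([0,T];H^1)$ by \eqref{eq:duh}. The computation \eqref{eq:diff}, with $(b,\tilde b)$ in place of $(b^n,b^\ell)$ and no source, gives $\tilde b=b$.

\smallskip\noindent\emph{Time continuity.}
If $\omega$ has order $S-1$, then $\omega_N:=\frac r{r+N}\,\omega$ has order $S$. By \eqref{eq:est} and dominated convergence,
\begin{equation}\label{eq:tail}
\sup_{t\ge0}\|(1-J_N)b(t)\|_\omega\le2\sup_{t\ge0}\|b(t)\|_{\omega_N}\le3\|b_0\|_{\omega_N}\to0\qquad\text{as }N\to\infty .
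\end{equation}
Each $J_Nb$ is continuous for $\|\cdot\|_\omega$ by \eqref{eq:duh}, hence so is $b$.\qed

\subsection{Proof of the first part of Theorem~\ref{thm:main}}\label{sec:sob}
Take
\[
S=s+2,\qquad\omega_*=\langle r\rangle^s,\qquad\delta_s=\frac{\varepsilon_S}{2K_{\omega_*}} .
\]
Theorem~\ref{thm:w} gives a unique solution $b\in C(\R_+;H^s)$, and \eqref{eq:est} with $\omega=\omega_*$ implies \eqref{eq:main1}.\qed

\smallskip
For later use, we record what \eqref{eq:L2} and \eqref{eq:angE}, with $\varphi=|\xi|$ and $\varphi=1$, say about this solution:
\begin{equation}\label{eq:free}
\begin{aligned}
\|u\|_{H^s}&\lesssim(1+t)^{-\frac12},&\qquad\|u_2\|_{H^s}&\lesssim(1+t)^{-1},\\
\|\nabla b\|_{L^\infty}&\lesssim(1+t)^{-\frac14},&\qquad\|u\|_{L^\infty}&\lesssim(1+t)^{-\frac34}.
\end{aligned}
\end{equation}

\begin{remark}
The convergence proved in \cite{LL} also follows. By \eqref{eq:free},
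\[
\|u\cdot\nabla b\|_{L^2}\le\|u\|_{L^\infty}\|u\|_{\dot H^1}+\|u_2\|_{L^2}\|\nabla b\|_{L^\infty}\lesssim(1+t)^{-\frac54}.
\]
Dominated convergence in \eqref{eq:duh} gives $\|b(t)\|_{L^2}\to0$, and then \eqref{eq:tail} gives $\|b(t)\|_{H^s}\to0$.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:besov}}
We may assume that $b_0\ne0$. Fix $\sigma\in\{1,2\}$, let $d_j$ be the $j$-th term in the sum defining $M:=\|b_0\|_{\dot B^\sigma_{2,1}}$, and set
\[
c(r):=\sum_{j\in\Z}\frac{d_j}{2^{-j}r+2^jr^{-1}},\qquad\omega(r):=r^\sigma c(r)^{-\frac12}.
\]
Since $|rc'|\le c$, this is a weight of order $3$. Moreover $c\ge d_j/3$ on $[2^j,2^{j+1}]$, and $\int_0^\infty c\,\frac{dr}r\simeq\sum_jc(2^j)\simeq M$. Consequently
\begin{equation}\label{eq:env}
\|b_0\|_\omega\lesssim M^{\frac12},\qquad\big\||\xi|^{\sigma-1}/\omega\big\|_{L^2}\lesssim M^{\frac12},\qquad\|f\|_{\dot B^\sigma_{2,1}}\lesssim M^{\frac12}\|f\|_\omega,
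\end{equation}
the last by the Cauchy--Schwarz inequality in $j$. Let $\omega_*$ be the weight obtained for $\sigma=2$. Then $K_{\omega_*}\|b_0\|_{\omega_*}\lesssim\|b_0\|_{\dot B^2_{2,1}}$, so Theorem~\ref{thm:w} applies with $S=4$. For both values of $\sigma$, continuity and the bounds on $b$ and $\cR_1b$ follow from that theorem and \eqref{eq:env}. The bound on $u_2$ follows by integrating \eqref{eq:angD} in time, with $\varphi=|\xi|^{\sigma-1}$. For the last assertion, keep $\omega_*$ and take $S=s+2$ and $\omega=\langle r\rangle^s$.\qed

\section{Nonlinear decay}\label{sec:decay}

Let $b$ be the solution of Section~\ref{sec:sob}, and assume that $b_0\in W^{4,1}$. Constants may now depend on $s$ and $\|b_0\|_{W^{4,1}}$. Since $W^{4,1}\subset H^3$ and $\langle r\rangle^3$ has order $S-1$, Theorem~\ref{thm:w} gives
\begin{equation}\label{eq:H3}
b\in C(\R_+;H^3),\qquad\|b(t)\|_{H^3}\lesssim1,\qquad\|\nabla b(t)\|_{L^\infty}\le\tfrac12 .
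\end{equation}
By the equation, $\partial_tb\in C(\R_+;H^2)$, so $b$ is $C^1$ in $(t,x)$.

\subsection{Isopycnal coordinates}
By \eqref{eq:H3}, the map $x\mapsto(x_1,x_2-b(t,x))$ is a bi-Lipschitz diffeomorphism of $\R^2$ with Jacobian in $[\frac12,\frac32]$. Let $X$ be its inverse, and set $h=b\circ X$ and $U=u\circ X$. Then $X(t,y)=(y_1,y_2+h(t,y))$, and $h$ is $C^1$ in $(t,y)$ by the implicit function theorem. The chain rule gives
\begin{equation}\label{eq:chain}
\nabla(f\circ X)=(\nabla f)\circ X+\big((\partial_2f)\circ X\big)\nabla h,\qquad
(\partial_th,\nabla h)=\frac{(\partial_tb,\nabla b)}{1-\partial_2b}\circ X .
\end{equation}

\begin{lemma}[Composition]\label{lem:comp}
Uniformly in time, $\|f\circ X\|_{H^2}\simeq\|f\|_{H^2}$ and $\|\nabla h\|_{H^2}\lesssim1$. Moreover, $h_0:=h(0)$ satisfies $|\wh h_0(\xi)|\lesssim\langle\xi\rangle^{-4}$.
\end{lemma}

\begin{proof}
The chain rule holds for weak derivatives because $X$ is bi-Lipschitz. Differentiating the formula for $\nabla h$, we get
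\begin{gather*}
|\nabla h|\lesssim|\nabla b|\circ X,\qquad|\nabla^2h|\lesssim|\nabla^2b|\circ X,\qquad|\nabla^3h|\lesssim\big(|\nabla^3b|+|\nabla^2b|^2\big)\circ X,\\
|\nabla^4h_0|\lesssim\big(|\nabla^4b_0|+|\nabla^3b_0||\nabla^2b_0|+|\nabla^2b_0|^3\big)\circ X(0,\cdot).
\end{gather*}
Now $\nabla^2b$ is bounded in $H^1\subset L^3\cap L^4$. Hence $\nabla h$ is bounded in $H^2$ and $\nabla^4h_0\in L^1$. Since also $h_0\in L^1$, the bound on $\wh h_0$ follows. Finally, both $\Phi=X$ and $\Phi=X^{-1}$ have second derivatives bounded in $L^4$, so
\[
\|f\circ\Phi\|_{H^2}\lesssim\|f\|_{H^2}+\|\nabla f\|_{L^4}\|\nabla^2\Phi\|_{L^4}\lesssim\|f\|_{H^2}.\qedhere
\]
\end{proof}

\begin{lemma}[Factorized equation]\label{lem:h}
With $\nabla^\perp=(-\partial_2,\partial_1)$,
\begin{equation}\label{eq:h}
\partial_th-\cR_1^2h=\cR_1\big(\cR^\perp\cdot Q\big),\qquad Q:=U_1\nabla^\perp h+U_2\nabla h .
\end{equation}
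\end{lemma}

\begin{proof}
By incompressibility and Darcy's law, at each time there are $C^1$ functions $\psi$ and $\phi$ with $u=\nabla^\perp\psi$ and $u+be_2=\nabla\phi$. By \eqref{eq:chain},
\[
V:=\nabla^\perp(\psi\circ X)=U-U_1\nabla^\perp h,\qquad\nabla(\phi\circ X)=U+he_2+(U_2+h)\nabla h .
\]
Thus $V$ is divergence-free and
\[
V=-he_2-Q+\nabla\big(\phi\circ X-\tfrac12h^2\big).
\]
It follows that $-\Delta V_2=-\partial_1\nabla^\perp\cdot V=\partial_1^2h+\partial_1\nabla^\perp\cdot Q$. As $V$, $h$ and $Q$ belong to $L^2$, this means that $V_2=\cR_1^2h+\cR_1(\cR^\perp\cdot Q)$.

On the other hand, \eqref{eq:b} reads $\partial_tb=(1-\partial_2b)u_2-u_1\partial_1b$. By \eqref{eq:chain}, this is $\partial_th=U_2-U_1\partial_1h=V_2$.
\end{proof}

\subsection{$H^2$ decay of the density}
By \eqref{eq:moser}, Lemma~\ref{lem:comp} and \eqref{eq:free},
\[
\|Q\|_{H^2}\lesssim\|u\|_{L^\infty}\|\nabla h\|_{H^2}+\|u\|_{H^2}\|\nabla b\|_{L^\infty}\lesssim(1+t)^{-\frac34}.
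\]
The bound on $\wh h_0$ gives, in polar coordinates,
\[
\|e^{t\cR_1^2}h_0\|_{H^2}^2\lesssim\int\langle\xi\rangle^{-4}e^{-2t\theta^2}\,d\xi\lesssim t^{-\frac12}.
\]
Since $h$ and $\partial_th$ are bounded in $L^2$, Duhamel's formula applies to \eqref{eq:h}. Using $\theta e^{-t\theta^2}\le t^{-1/2}$, we obtain
\begin{equation}\label{eq:quarter}
\|b(t)\|_{H^2}\lesssim\|h(t)\|_{H^2}\lesssim t^{-\frac14}+\int_0^t(t-\tau)^{-\frac12}\tau^{-\frac34}\,d\tau\lesssim t^{-\frac14}.
\end{equation}

\subsection{$H^2$ decay of the velocity}
Let $t\ge1$. By \eqref{eq:est}, $\|b(t/2)\|_{H^s}\le2\delta_s$, so $b(t/2)$ satisfies \eqref{eq:small}. By uniqueness, the solution with this datum is $b(t/2+\cdot)$. Apply \eqref{eq:est} and \eqref{eq:L2} to it, with $\omega=\langle r\rangle^2$, and then use \eqref{eq:quarter}:
\[
\|u(t)\|_{H^2}\lesssim t^{-\frac12}\|b(t/2)\|_{H^2}\lesssim t^{-\frac34},\qquad
\|u_2(t)\|_{H^2}\lesssim t^{-1}\|b(t/2)\|_{H^2}\lesssim t^{-\frac54}.
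\]
For $t\le1$, the bound \eqref{eq:main2} follows from \eqref{eq:main1}. The proof of Theorem~\ref{thm:main} is complete.\qed

\end{document}
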